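\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ld}{\hat{\mathcal L}^\dagger}
\newcommand{\cP}{\mathcal P}
\newcommand{\Mp}{\mathbf{M}_p}

\begin{document}

\title{Jordan structure of quadratic bosonic Liouvillians:\\
Exceptional and diabolical points in the presence of Langevin forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Jordan form of the Liouvillian of bosonic modes with a quadratic Hamiltonian and linear jump operators is determined on the space of polynomial observables, with no assumption of stability. Only two situations occur. Either the Langevin noise can be removed by a similarity transformation, or every eigenoperator belongs to an infinite Jordan chain. The highest exceptional degeneracy is found for every eigenvalue and every order of the field-operator moments. For undamped noisy normal modes whose amplitudes have an $n$th-order exceptional point, it equals $p(n-1)+\lfloor p/2\rfloor+1$ at order $p$, instead of the noiseless value $p(n-1)+1$. All Jordan blocks at each order are obtained for wide classes of multimode systems. These include two coupled modes with damping, amplification and squeezing, for which all exceptional and diabolical degeneracies are given at arbitrary order.
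\end{abstract}

\section{Introduction}

A balance of damping and amplification can give a non-Hermitian system real eigenfrequencies, as it does under parity-time ($\mathcal{PT}$) symmetry~\cite{Bender}. This regime typically ends at exceptional points, where eigenvectors merge together with their eigenvalues~\cite{Miri}. For an open quantum system the relevant generator is the Liouvillian, and its nontrivial Jordan blocks define quantum exceptional points (QEPs)~\cite{Minganti}. We call the size of a block its exceptional degeneracy, and the number of blocks with a common eigenvalue their diabolical degeneracy. A quantum hybrid point (QHP) has both kinds of degeneracy.

For bosonic modes with quadratic Hamiltonians, Pe\v{r}ina Jr., Miranowicz, Chimczak and Kowalewska-Kud\l{}aszyk~\cite{Perina} obtained the eigenfrequencies from the equations for field-operator moments (FOMs). They showed that the Langevin forces couple different orders of FOMs without shifting any eigenfrequency. They then tabulated the degeneracies of a two-mode system up to the fourth order from the noise-free part of the equations, and concluded that the first-order FOMs already identify all QEPs. Multimode systems were treated similarly in~\cite{Multi}. The degeneracies $2^p$ and $n^p$ assigned in these works to the $p$th order count the eigenvalues that merge in the space of ordered operator products. The largest Jordan block of the noise-free equations is smaller. Its size is $p(n-1)+1$ when the amplitudes have an $n$th-order (inherited) QEP~\cite{Arkhipov21,Holst}, which still gives finite blocks of unbounded size~\cite{Arkhipov20,Tay}. The remaining noise-free blocks follow from $\mathfrak{sl}_2$ representation theory, as worked out for fermions in~\cite{Prosen,Kitahama}. Related classical results are given in~\cite{Chen}.

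Leaving out the noise is justified when a certain Lyapunov equation has a solution, because a similarity transformation then eliminates the noise~\cite{Seligman,Barthel,McDonald,Lotkov}. All stable systems have this property. Systems with balanced gain and loss generally do not, and the noise is known to change their evolution substantially~\cite{Scheel,Perina23}. To our knowledge, the Jordan structure has not been determined in this case.

Here we do so by absorbing the Langevin forces into one auxiliary variable. For every quadratic system, we find the largest block for each eigenvalue and each order (Result~1) and the complete Jordan form with all orders included (Result~4). We also list all blocks at each finite order under explicit conditions (Results~2 and~3), and solve the two-mode model of~\cite{Perina} completely. As in~\cite{Perina}, our statements concern FOMs. The spectrum on all trace-class operators is a different object, recently determined for irreducible systems by Fagnola and Li~\cite{Fagnola}.

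The auxiliary variable is introduced in Sec.~\ref{s2} and illustrated on a single mode in Sec.~\ref{s3}. The general $M$-mode system is analyzed in Sec.~\ref{s4} and the two-mode system in Sec.~\ref{s5}. Section~\ref{s6} contains a summary and the cases left open. Appendix~\ref{app} derives our starting equation from the master equation.

\section{Equivalence of the moment equations and a derivation of a polynomial ring}\label{s2}

We collect the $2M$ quadratures in a vector $\hat{\mathbf x}$ and denote time by $\tau$. The Heisenberg-Langevin equations read
\begin{equation}
\frac{d\hat{\mathbf x}}{d\tau}=A\hat{\mathbf x}+\hat{\mathbf L},\qquad
\tfrac12\langle\{\hat L_j(\tau),\hat L_k(\tau')\}\rangle=D_{jk}\,\delta(\tau-\tau'),
\end{equation}
with a real drift matrix $A$ and a real symmetric diffusion matrix $D\ge0$. The Heisenberg-picture Liouvillian $\Ld$ acts on the space $\cP$ of polynomials in $\hat{\mathbf x}$. Linear functionals $\langle\cdot\rangle$ on $\cP$ correspond bijectively to formal power series $\langle\exp(\xi\cdot\hat{\mathbf x})\rangle$ in $2M$ variables $\xi_j$. On these series, the transpose of $\Ld$ is (see Appendix~\ref{app})
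\begin{equation}\label{T}
T=X+h_D,\qquad X=\sum_{jk}A_{jk}\,\xi_j\frac{\partial}{\partial\xi_k},\qquad h_D=\tfrac12\xi^TD\xi .
\end{equation}

Let $R=\C[\xi]$, and let $R_k$ be its homogeneous part of degree $k$. The independent FOMs of orders $p,p-2,p-4,\dots$ obey a closed linear system. Its dynamics matrix $\Mp$ is the action of $T$ on $R_p\oplus R_{p-2}\oplus\cdots$, with terms of degree above $p$ dropped. It is the transpose of $\Ld$ restricted to the corresponding subspace $\cP_p\subset\cP$, so both have the same Jordan form. An eigenvalue $\lambda$ corresponds to the eigenfrequency $i\lambda$.

Let $A$ have Jordan blocks with eigenvalues $\mu_a$ and sizes $n_a$. We choose linear coordinates $\xi_{a,i}$, $0\le i<n_a$, in which $X=S+E$, where $S$, $E$ and a further derivation $F$ are given by
\begin{equation}
S\xi_{a,i}=\mu_a\xi_{a,i},\qquad E\xi_{a,i}=\xi_{a,i+1},\qquad F\xi_{a,i}=i(n_a-i)\,\xi_{a,i-1},
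\end{equation}
and $\xi_{a,n_a}=0$. The derivations $E$ and $F$ commute with $S$ and generate $\mathfrak{sl}_2$. The eigenvalues of $[E,F]$ are called weights, and $\xi_{a,i}$ has weight $2i+1-n_a$. Eigenspaces of $S$ are marked by a superscript. Each $R_k^\lambda$ is a sum of irreducible representations. In one of dimension $s$, $E$ is a single Jordan block running through the weights $1-s,3-s,\dots,s-1$, and $F$ runs through them backwards~\cite{Fulton}.

We first eliminate as much noise as possible, using the transformation familiar from stable systems~\cite{Seligman,McDonald}. The operator $X$ is invertible on $R_2^\lambda$ for $\lambda\ne0$, and $R_2^0=ER_2^0\oplus(R_2^0\cap\ker F)$. Hence there is a unique form $h=h_D+X\phi$, with $\phi\in R_2$, such that
\begin{equation}\label{gauge}
Sh=Fh=0,\qquad\text{and then}\qquad e^{-\phi}\,T\,e^{\phi}=S+E+h .
\end{equation}
This similarity acts on every $\Mp$ and, by transposition, on $\cP$. We have $h=0$ exactly when the Lyapunov equation
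\begin{equation}\label{lyap}
AC+CA^T+D=0
\end{equation}
has a symmetric, not necessarily positive, solution $C$. We then call the noise \emph{removable} and put $r=0$. Otherwise we denote by $u$ the component of $h$ of lowest weight, and write this weight as $1-r$. Since $Fh=0$, we have $r\ge1$, the forms $u,Eu,\dots,E^{r-1}u$ span an irreducible representation, and $E^{r-1}h\neq0=E^rh$.

Now we add a variable $z$ of degree two, with $Sz=Ez=0$, and put $B=R[z]$. The map $f\mapsto fz^j/j!$ for $f\in R_{p-2j}$ identifies $R_p\oplus R_{p-2}\oplus\cdots$ with $B_p$. It turns the truncated multiplication by $h$ into $h\,\partial/\partial z$. Therefore
\begin{equation}\label{N}
\Mp\ \text{ is similar to }\ (S+N)\big|_{B_p},\qquad N=E+h\frac{\partial}{\partial z}.
\end{equation}
The operator $N$ is nilpotent on $B_p$ and commutes with $S$, for which only $Sh=0$ is needed. So the blocks of $\Mp$ with eigenvalue $\lambda$ are those of $N$ on $B_p^\lambda$.

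The advantage of $N$ over $T$ is that it obeys the Leibniz rule. For $f\ne0$, let $\deg_Nf$ be the largest $j$ with $N^jf\ne0$~\cite{Freudenburg}. This is the degree in $\tau$ of $e^{\tau N}f$. As $e^{\tau N}$ preserves products,
\begin{equation}\label{add}
\deg_N(fg)=\deg_Nf+\deg_Ng .
\end{equation}
The same holds for the analogously defined $\deg_F$.

\section{Jordan chains of a single mode with damping and amplification}\label{s3}

Consider one mode of frequency $\omega_0\neq0$, damped at rate $\gamma^{\rm d}$ and amplified at rate $\gamma^{\rm a}$. Its drift matrix has two distinct eigenvalues. Direct application of the Liouvillian gives the familiar relation
\begin{equation}
\Ld\,\hat a^{\dagger k}\hat a^k=k(\gamma^{\rm a}-\gamma^{\rm d})\,\hat a^{\dagger k}\hat a^k+k^2\gamma^{\rm a}\,\hat a^{\dagger k-1}\hat a^{k-1}.
\end{equation}
For $\gamma^{\rm a}\ne\gamma^{\rm d}$ this triangular system is diagonalizable. For $\gamma^{\rm a}=\gamma^{\rm d}=\gamma>0$, the operators $\hat a^{\dagger k}\hat a^k/(\gamma^kk!^2)$ form an infinite Jordan chain above the identity.

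In the description of Sec.~\ref{s2}, the balanced mode has $E=0$ and $h=\gamma(\xi_1^2+\xi_2^2)/2$. The space $B_{2k}^0$ is spanned by $z^k,z^{k-1}h,\dots,h^k$, and $N$ acts on it as one block of size $k+1$. The two descriptions agree. They show a QEP that is created by the noise alone.

\section{Jordan structure of an $M$-mode bosonic system}\label{s4}

\subsection{The highest exceptional degeneracy}

The space $B_p^\lambda$ is spanned by monomials, and $\deg_N\xi_{a,i}=n_a-1-i$, $\deg_Nz=r$. The largest block exceeds by one the maximum of $\deg_N$ over a spanning set. Equation~(\ref{add}) thus gives the following formula.

\medskip\noindent\textbf{Result 1.} \emph{For arbitrary $A$ and $D$, the largest block of $\Mp$ with eigenvalue $\lambda$ has size}
\begin{equation}\label{order}
\nu_p(\lambda)=1+\max\Big\{jr+\sum_ak_a(n_a-1)\ :\ 2j+\sum_ak_a=p,\ \ \sum_ak_a\mu_a=\lambda\Big\},
\end{equation}
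\emph{where $j$ and $k_a$ are nonnegative integers.}
\medskip

To evaluate $r$, we call a block of $A$ \emph{resonant} if $-\mu_a$ is also an eigenvalue of $A$. Only the coordinates of resonant blocks occur in $h$, so $r=0$ if there are none. Otherwise, let $n$ be the largest size of a resonant block and $m$ the number of resonant blocks of this size. Counting zero as imaginary, we introduce the condition
\begin{itemize}
\item[(P)] the resonant blocks of size $n$ have imaginary eigenvalues, and $e^\dagger De>0$ for every eigenvector $e$ of $A^T$ with an imaginary eigenvalue.
\end{itemize}
Its first part is automatic if no amplitude grows exponentially. Its second part says that each undamped normal mode is driven by noise. This holds whenever each of the $M$ modes is coupled to its own damping or amplifying reservoir, since then $D>0$.

Assume (P). The lowest weight in $R_2^0$ is $2-2n$. It belongs to the monomials $\xi_{a,0}\xi_{b,0}$ with $n_a=n_b=n$ and $\mu_a+\mu_b=0$. As $E$ raises weights, these monomials have the same coefficients in $h$ as in $h_D$. The coefficients are given by $e_a^TDe_b$, where $e_a$ is the basis vector dual to $\xi_{a,0}$. The vectors $e_a$ with $n_a=n$ and $\mu_a=\mu$ span
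\begin{equation}
V_\mu=\ker(A^T-\mu)\cap\operatorname{im}(A^T-\mu)^{n-1}.
\end{equation}
Since $A$ is real and $\mu$ imaginary, $V_{-\mu}$ is the complex conjugate of $V_\mu$. By (P), $D$ pairs these two spaces nondegenerately. We conclude that
\begin{equation}\label{rank}
r=2n-1,\qquad u\ \text{is a nondegenerate quadratic form in these $m$ coordinates }\xi_{a,0}.
\end{equation}

In particular, let all eigenfrequencies be real, as in the unbroken $\mathcal{PT}$ phase and on its boundary, and let (P) hold. Every block is then resonant, and the expression in Eq.~(\ref{order}) is largest for $j=\lfloor p/2\rfloor$:
\begin{equation}\label{main}
\max_\lambda\nu_p(\lambda)=p(n-1)+\lfloor p/2\rfloor+1 .
\end{equation}
The term $\lfloor p/2\rfloor$ is the contribution of the Langevin forces.

\subsection{All Jordan blocks at a given order}

We record the blocks in the series
\begin{equation}
Z=\sum_{p\ge0}t^p\sum_{\text{blocks of }\Mp}e^{\lambda}\,[s],\qquad [s]=q^{s-1}+q^{s-3}+\dots+q^{1-s}.
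\end{equation}
Here $s$ is the size of a block and $\lambda$ its eigenvalue, and the formal symbols $e^\lambda$ multiply as exponentials. The number of blocks with given $p$, $\lambda$ and $s$ is the coefficient of $t^pe^\lambda q^{s-1}$ minus that of $t^pe^\lambda q^{s+1}$. Since $[s]$ is an $\mathfrak{sl}_2$ character, such series multiply under tensor products. The series of $S+E$ on $R$ is the character
\begin{equation}\label{Z0}
Z_0=\prod_a\frac1{\Pi_{n_a}(te^{\mu_a})},\qquad \Pi_k(x)=\prod_{i=0}^{k-1}\big(1-xq^{2i+1-k}\big),\qquad\Pi_0=1 .
\end{equation}

To include the noise, we separate variables in the manner of Kostant~\cite{Kostant}. We need one standard fact~\cite{Stanley}. If the common zeros of homogeneous polynomials $u_0,\dots,u_{r-1}$ have codimension $r$, then these polynomials are algebraically independent, and the multiplication map $\mathcal H\otimes\C[u_0,\dots,u_{r-1}]\to R$ is bijective for any graded complement $\mathcal H$ of the ideal they generate.

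We take $u_j=E^ju$. The codimension condition is trivial for $r\le1$. It also holds under (P) with $m\ge3$, as we now show. The $u_j/j!$ are the coefficients of the powers of $\tau$ in $e^{\tau E}u=u(f_1,\dots,f_m)$. The $f_a(\tau)=\sum_i\xi_{a,i}\tau^i/i!$ are arbitrary polynomials of degree below $n$. By Eq.~(\ref{rank}), a linear change of the $f_a$ gives $u=f_1f_3-f_2^2+\sum_{a>3}f_a^2$. Restriction to a linear subspace cannot increase the codimension of a cone, so it suffices to consider
\begin{equation}
\{(f_1,f_2,f_3):\ f_1f_3=f_2^2\}\subset\C^{3n}.
\end{equation}
If $f_2\ne0$, then $f_1$ divides $f_2^2$, which leaves finitely many choices up to a scalar, and $f_3$ is determined. If $f_2=0$, then $f_1=0$ or $f_3=0$. The dimension is thus at most $n+1$, and the codimension is at least $2n-1=r$. It cannot exceed the number $r$ of equations.

The ideal generated by the $u_j$ is invariant under $S$, $E$ and $F$, so $\mathcal H$ can be chosen invariant too. Its character is $\Pi_r(t^2)Z_0$. Next we replace each $u_j$ by $E^jh$, which differs from it by terms of higher weight. On each $R_k$, this changes the multiplication map by a triangular map with unit diagonal, so it stays bijective. Hence
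\begin{equation}\label{sep}
B\cong\mathcal H\otimes\C[z,h,Eh,\dots,E^{r-1}h].
\end{equation}
Both factors are invariant under $N$. On the first, $N$ acts as $E$. The generators of the second form a single Jordan chain of length $r+1$, so its series is $1/\Pi_{r+1}(t^2)$.

\medskip\noindent\textbf{Result 2.} \emph{If $r\le1$, or if \textup{(P)} holds with $m\ge3$, the Jordan blocks of all $\Mp$ are given by}
\begin{equation}\label{Z}
Z=\frac{\Pi_r(t^2)}{\Pi_{r+1}(t^2)}\,Z_0 .
\end{equation}

For $r=0$ this is the known noiseless structure. The case $r\le1$ includes every system with a diagonalizable drift matrix.

\subsection{One or two resonant blocks of size two}

The usual second-order QEPs have $n=2$ and $m\le2$, and need a separate treatment. Assume (P). The nonresonant coordinates form a tensor factor of $B$, which we set aside. The remaining coordinates are the pairs $\xi_a$, $\eta_a=E\xi_a$ ($a\le m$) and coordinates $\zeta$ of blocks of size one.

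Using Eq.~(\ref{rank}), we complete the square in $h$. This adds to each $\xi_a$ a combination of the $\eta$ and $\zeta$ with the same eigenvalue of $S$, and so preserves $E\xi_a=\eta_a$. The remainder is a quadratic form in $\eta$ and $\zeta$. Its terms containing $\eta$ lie in $ER_2^0$ and are removed by a similarity as in Eq.~(\ref{gauge}). We may therefore take
\begin{equation}
h=u(\xi)+c(\zeta),\qquad Sc=Nc=0 .
\end{equation}

We say that $e\in\ker N$ has \emph{height} at least $s$ if $e=N^sf$ for some $f$. A nonzero such $e$ ends a chain of length $s+1$. Heights add, because $e=N^sf$ and $e'=N^{s'}f'$ imply $N^{s+s'}(ff')=\binom{s+s'}{s}ee'$. Moreover, chains with linearly independent ends are jointly independent. If their lengths add up to the dimension of the space, they form a Jordan basis. All chains below have a definite degree and a definite eigenvalue of $S$.

For $m=1$ the block has eigenvalue zero, and we scale $h$ to $\xi^2+c$. Then
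\begin{equation}
N\xi=\eta,\qquad N^3z=2\eta^2,\qquad NQ=0\quad\text{for}\quad Q=3\eta z-\xi^3-3c\xi .
\end{equation}
The products of $\eta^bQ^j$ with monomials in $\zeta$ are linearly independent and have heights at least $\lfloor3b/2\rfloor$. Apart from the factor counting these monomials, the chain lengths have the generating function
\begin{equation}
\frac1{1-t^3}\sum_{b\ge0}\big(\lfloor3b/2\rfloor+1\big)t^b=\frac{1+t+t^2}{(1-t^3)(1-t)(1-t^2)}=\frac1{(1-t)^2(1-t^2)} .
\end{equation}
This is the dimension series of $\C[\xi,\eta,z]$, so the chains form a Jordan basis.

For $m=2$ the two blocks have eigenvalues $\pm\mu$, where $\mu$ may vanish. We can write $h=\xi\bar\xi+c$, with the bar labeling the second block. Let $B^{(\ell)}$ be spanned by the monomials whose degree in $\xi,\eta$ exceeds that in $\bar\xi,\bar\eta$ by $\ell$. This space is invariant under $N$, and exchanging the two blocks maps it onto $B^{(-\ell)}$. We define
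\begin{equation}
U=\eta\bar\eta,\qquad w=\xi\bar\eta+\eta\bar\xi,\qquad v=\xi\bar\eta-\eta\bar\xi ,
\end{equation}
which obey $Nh=w$, $Nw=2U$, $NU=Nv=0$ and $v^2=w^2-4U(h-c)$. The last relation generates all relations among the four products $\xi\bar\xi,w,v,U$. Hence
\begin{equation}\label{l0}
B^{(0)}=(\C\oplus\C v)\otimes\C[z,h,w,U]\otimes\C[\zeta],
\end{equation}
where $z,h,w,2U$ is a chain of length four.

For $\ell\ge1$ we use the identities
\begin{gather}
N\xi=\eta,\qquad N^3z=2U,\qquad N^2(\xi^2\bar\xi-3\eta z)=\eta v,\qquad N^2(2h^2-3zw+2ch)=v^2,\label{ids}\\
NP=0\quad\text{for}\quad P=6\eta^2z-3\eta\xi^2\bar\xi+\xi^3\bar\eta-6c\,\xi\eta ,
\end{gather}
which follow from the Leibniz rule. The product $\eta^\ell U^av^b$ can be factored into $\eta$, $U$, $v^2$ and, for odd $b$, one $\eta v$. By Eq.~(\ref{ids}), its height is at least $\ell+3a+b$. These products, multiplied by monomials in $\zeta$, are linearly independent. Let $W_\ell$ be the span of the corresponding chains of lengths $\ell+3a+b+1$. We claim that
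\begin{equation}\label{split}
B^{(\ell)}=W_\ell\oplus PB^{(\ell-2)} .
\end{equation}
Both summands are invariant under $N$, so a nonzero intersection would contain a nonzero element of $\ker N$. Such an element of $W_\ell$ is a combination of the ends, and does not involve $z$. It therefore cannot be a multiple of $P$.

It remains to compare dimensions, for which we may omit $\zeta$. In degree $\ell+2k$, counting by the number $i$ of barred factors gives the dimension $\sum_{i=0}^k(\ell+i+1)(i+1)$ for $B^{(\ell)}$. As $P$ has degree four, $PB^{(\ell-2)}$ has the dimension $\sum_{i=0}^{k-1}(\ell+i-1)(i+1)$, also for $\ell=1$. Their difference is
\begin{equation}
(k+1)(\ell+2k+1)=\sum_{a+b=k}(\ell+3a+b+1),
\end{equation}
which proves Eq.~(\ref{split}). Let $Z'$ be the product in Eq.~(\ref{Z0}) with the $m$ resonant blocks of size two omitted.

\medskip\noindent\textbf{Result 3.} \emph{If \textup{(P)} holds with $n=2$, then}
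\begin{align}
Z&=\frac{Z'}{1-t^3}\sum_{b\ge0}t^b\,\big[\lfloor3b/2\rfloor+1\big]&&\text{\emph{for }}m=1,\label{m1}\\
Z&=Z'\sum_{\ell\in\mathbb Z}e^{\ell\mu}\,Y_{|\ell|}&&\text{\emph{for }}m=2,\label{m2}
\end{align}
\emph{where the series $Y_\ell$ are fixed by}
\begin{equation}\label{Y}
Y_0=\frac{1+t^2}{\Pi_4(t^2)},\qquad
Y_\ell=t^4\,Y_{|\ell-2|}+\sum_{a,b\ge0}t^{\ell+2a+2b}\,[\ell+3a+b+1]\quad(\ell\ge1).
\end{equation}

\subsection{Moments of all orders}

We return to arbitrary $A$ and $D$ and consider $\Ld$ on the whole of $\cP$. For removable noise, Eq.~(\ref{gauge}) makes it a direct sum of the finite blocks listed in $Z_0$. We now assume $h\ne0$, and first show that $T$ has no eigenvector among formal power series.

Suppose that $(S+E+h)f=\lambda f$ with $f\neq0$. After truncation at any degree, $E+h$ is nilpotent and commutes with the diagonalizable $S$. Hence $(E+h)f=0$. We may assume that $f$ is even or odd, and write $f=\sum_{j\ge0}f_j$ with $f_j\in R_{k+2j}$ and $f_0\ne0$. Then
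\begin{equation}\label{rec}
Ef_{j+1}=-hf_j ,
\end{equation}
so no $f_j$ vanishes. Let $g_j$ be the component of $f_j$ of lowest weight $w_j$. The lowest component of $hf_j$ is $ug_j$, whose weight is at most $w_j$. Equation~(\ref{rec}) gives $w_{j+1}\le w_j-2$, so $w_j<0$ for all large $j$. Since $E$ is injective on negative weights, comparison of the lowest components yields
\begin{equation}
Eg_{j+1}=-ug_j\qquad\text{for all large }j .
\end{equation}
A vector $g\ne0$ of negative weight satisfies $\deg_F(Eg)=\deg_Fg+1$, because $E$ moves each of its irreducible components one step further from the lowest weight and annihilates none. On the other hand, $\deg_F(ug_j)=\deg_Fg_j$, because $Fu=0$. Thus $\deg_Fg_{j+1}=\deg_Fg_j-1$ for all large $j$. This is impossible for nonnegative integers.

It follows that no nonzero functional vanishes on the range of $\Ld-\lambda$. So $\Ld-\lambda$ maps $\cP$ onto itself for every $\lambda$. We choose a basis of its kernel and take successive preimages. The resulting infinite chains are independent, and their first $s$ members span $\ker(\Ld-\lambda)^s$ by induction on $s$. As $\cP$ is a union of finite-dimensional invariant subspaces, it is the direct sum of its generalized eigenspaces. The chains for all $\lambda$ therefore form a basis of $\cP$.

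To count the chains, put $d_k=\dim R_k^\lambda$. Multiplication by $h$ shows that $d_k\le d_{k+2}$. Fix a parity of $k$ and $p$ for which some $d_k\ne0$. The number of chains of this parity is the limit, as $p\to\infty$, of the number of blocks of $\Mp$ with eigenvalue $\lambda$. There are two cases.

If $R_2^0$ contains a form $h'$ independent of $h$, the products $h^ih'^{\,j-i}$ are independent, and $d_k\to\infty$. The multiplicity $d_p+d_{p-2}+\cdots$ then grows faster than linearly in $p$. The block sizes grow at most linearly by Eq.~(\ref{order}), so the number of blocks diverges.

If $R_2^0=\C h$, then $Eh=0$ and $r=1$. By Eq.~(\ref{sep}), $B_p^\lambda$ is the sum over $k$ of $\mathcal H_k^\lambda$ tensored with one block of size $(p-k)/2+1$. The tensor product of blocks of sizes $s$ and $s'$ has $\min(s,s')$ blocks. The number of blocks thus tends to $\sum_k\dim\mathcal H_k^\lambda=\lim_k d_k$, with $k$ of the fixed parity. Adding both parities completes the classification.

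\medskip\noindent\textbf{Result 4.} \emph{If Eq.~\textup{(\ref{lyap})} has a symmetric solution, $\Ld$ on $\cP$ is the direct sum of the finite Jordan blocks listed in $Z_0$. Otherwise it is a direct sum of infinite Jordan chains, and the number of chains with eigenvalue $\lambda$ is}
\begin{equation}\label{count}
\lim_{k\to\infty}\big(\dim R_k^\lambda+\dim R_{k+1}^\lambda\big)\in\{0,1,\dots,\infty\}.
\end{equation}

Here $\dim R_k^\lambda$ is the number of ways to choose $k$ of the $2M$ eigenvalues of $A$, with repetition, so that their sum is $\lambda$. For irremovable noise, the Jordan form on $\cP$ thus depends only on the characteristic polynomial of $A$. Inherited QEPs show up in how the chains are distributed over the orders of FOMs, as described by Results~1--3.

One noisy undamped normal mode suffices for the second alternative. Indeed, $A^Te=\mu e$ with imaginary $\mu$ gives $e^\dagger(AC+CA^T)e=0$, which contradicts Eq.~(\ref{lyap}) if $e^\dagger De>0$. All eigenvalues of the Liouvillian, including the damped ones, then carry infinite chains.

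\section{Exceptional and diabolical degeneracies of a two-mode system}\label{s5}

In the model of~\cite{Perina}, mode 1 is damped at rate $\gamma_1^{\rm d}>0$ and mode 2 is amplified at rate $\gamma_2^{\rm a}>0$, so $D>0$. With $\hbar=1$ and real constants $\epsilon\ne0$, $\kappa$ and $g$, the Hamiltonian is
\begin{equation}
\hat H=\epsilon\,\hat a_1^\dagger\hat a_2+\kappa\,\hat a_1\hat a_2+\tfrac g2\big(\hat a_1^{\dagger2}+\hat a_2^{\dagger2}\big)+{\rm H.c.}
\end{equation}
We put $\gamma_\pm=(\gamma_1^{\rm d}\pm\gamma_2^{\rm a})/4$ and $\alpha=(\kappa^2+\gamma_+^2)^{1/2}$. The unitary change to the basis $(\hat a_1,\hat a_1^\dagger,\hat a_2,\hat a_2^\dagger)$ turns $A$ into $-\gamma_--iG$. In terms of Pauli matrices,
\begin{gather}
G=\epsilon\Sigma_1+g\Sigma_2+\Sigma_3,\\
\Sigma_1=\sigma_x\otimes\sigma_z,\qquad\Sigma_2=1\otimes i\sigma_y,\qquad\Sigma_3=\kappa\,\sigma_x\otimes i\sigma_y-i\gamma_+\sigma_z\otimes1 .\nonumber
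\end{gather}
The matrices $\Sigma_2$ and $\Sigma_3$ commute with each other and anticommute with $\Sigma_1$. Their product commutes with all three and has the double eigenvalues $\pm\alpha$. On its eigenspaces, $G=\epsilon\Sigma_1+(g\mp\alpha)\Sigma_2$ is nonzero and traceless, with square
\begin{equation}
\Omega_{1,2}^2=\epsilon^2-(g\mp\alpha)^2,
\end{equation}
in agreement with~\cite{Perina}. So $A$ has the eigenvalues $-\gamma_-\pm i\Omega_{1,2}$, with one block of size two for each vanishing $\Omega_j$.

If the system is stable, or if $\gamma_-\ne0$ and both $\Omega_j$ are real, no block is resonant and the noise is removable. At balance, $\gamma_-=0$, it is never removable. Equation~(\ref{lyap}) then becomes $-iGC'+iC'G^\dagger+\gamma_+=0$. We multiply it by $\Sigma_1G$, take the trace and use $G^\dagger\Sigma_1=\Sigma_1G$. This leaves the contradiction $4\epsilon\gamma_+=0$. By Result~4, all chains are infinite throughout the balanced regime, in both the unbroken and the broken $\mathcal{PT}$ phase.

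For $\Omega_1\Omega_2\ne0$ the drift is diagonalizable, and Eq.~(\ref{Z}) gives all blocks. As an example, take $\gamma_-=0$ and rationally independent $\Omega_1,\Omega_2$. For $\lambda=-i(j_1\Omega_1+j_2\Omega_2)$, the coefficient of $e^\lambda$ in $Z_0$ is $t^{|j_1|+|j_2|}/(1-t^2)^2$. At order $p=|j_1|+|j_2|+2k$, this eigenvalue therefore has one block of each size $1,2,\dots,k+1$. These QEPs are not signaled by any degeneracy of the first-order eigenfrequencies.

\subsection{Degeneracies at a single inherited QEP}

Let $\Omega_1=0\ne\Omega_2$, which requires $g\ne0$. The case with the indices exchanged is the same. At balance, (P) holds with $n=2$ and $m=1$. Equation~(\ref{m1}) shows that the blocks with eigenvalue $-ij\Omega_2$, $j\in\mathbb Z$, are listed by
\begin{equation}
\frac{t^{|j|}}{(1-t^2)(1-t^3)}\sum_{b\ge0}t^b\,\big[\lfloor3b/2\rfloor+1\big].
\end{equation}
No block size is divisible by three. The lowest orders are given in Table~\ref{t1}.

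\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}\hline
$p$ & Multiplicity & Langevin forces omitted & Langevin forces included\\\hline\hline
1 & 2 & 2 & 2\\
2 & 5 & 3, 1, 1 & 4, 1\\
3 & 8 & 4, 2, 2 & 5, 2, 1\\
4 & 14 & 5, 3, 3, 1, 1, 1 & 7, 4, 2, 1\\\hline
\end{tabular}
\caption{Algebraic multiplicity and block sizes of the eigenvalue zero of $\Mp$ for $\gamma_-=0$ and $\Omega_1=0\ne\Omega_2$. The blocks of the eigenvalue $-ij\Omega_2$ are those of the eigenvalue zero at order $p-|j|$.}\label{t1}
\end{table}

For $\gamma_-\ne0$ the block of size two is nonresonant, so that $r\le1$ and Eq.~(\ref{Z}) applies, unless $\Omega_2^2=-4\gamma_-^2$. In that unstable configuration $h$ is a multiple of $\xi\zeta$, where $\zeta$ is the coordinate with eigenvalue $\gamma_-$. If $h=0$, Eq.~(\ref{Z}) applies again. Otherwise we scale $h$ to $\xi\zeta$, so that $N^2z=\eta\zeta$ and $N(2\eta z-\xi^2\zeta)=0$. The independent products of $\eta^a\zeta^b(2\eta z-\xi^2\zeta)^j$ with powers of the fourth coordinate end chains of lengths $a+\min(a,b)+1$. These lengths have the generating function
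\begin{equation}
\frac1{(1-t)(1-t^3)}\left[\frac1{(1-t)^3}+\frac{t^2}{(1-t)^2(1-t^2)}\right]=\frac1{(1-t)^4(1-t^2)},
\end{equation}
which is the dimension series of $B$. The chains thus form a Jordan basis.

\subsection{Degeneracies at the inherited QHP}

Both $\Omega_j$ vanish exactly when $g=0$ and $\epsilon^2=\alpha^2$. For $\gamma_-\ne0$ the noise is removable. The eigenvalue $-k\gamma_-$ then has the blocks $\sum_{i=0}^k[i+1][k-i+1]$, that is, $s$ blocks of size $s$ for each positive $s=k+1,k-1,\dots$.

At balance, (P) holds with $n=m=2$. All eigenvalues vanish and $Z=Y_0+2\sum_{\ell\ge1}Y_\ell$. Up to the fourth order, Eq.~(\ref{Y}) gives
\begin{align}
Y_0&=1+t^2([4]+[1])+t^4([7]+[4]+[3]),& Y_1&=t[2]+t^3([5]+[3]),\nonumber\\
Y_2&=t^2[3]+t^4([6]+[4]+[1]),& Y_3&=t^3[4],\qquad Y_4=t^4[5].
\end{align}
The resulting degeneracies are collected in Table~\ref{t2}. At the fourth order, the noise raises the highest exceptional degeneracy from 5 to 7 and lowers the diabolical degeneracy from 14 to 11. A block of size $s$ produces growth as $\tau^{s-1}$. The largest blocks thus correspond to the growth of second-order FOMs as $\tau^3$ and of fourth-order FOMs as $\tau^6$.

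\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}\hline
$p$ & Multiplicity & Langevin forces omitted & Langevin forces included\\\hline\hline
1 & 4 & $2{\times}2$ & $2{\times}2$\\
2 & 11 & $3{\times}3$, $2{\times}1$ & $1{\times}4$, $2{\times}3$, $1{\times}1$\\
3 & 24 & $4{\times}4$, $4{\times}2$ & $2{\times}5$, $2{\times}4$, $2{\times}3$\\
4 & 46 & $5{\times}5$, $6{\times}3$, $3{\times}1$ & $1{\times}7$, $2{\times}6$, $2{\times}5$, $3{\times}4$, $1{\times}3$, $2{\times}1$\\\hline
\end{tabular}
\caption{Jordan blocks of $\Mp$ for $\gamma_-=0$ and $\Omega_1=\Omega_2=0$. The symbol $k{\times}s$ stands for $k$ blocks of size $s$.}\label{t2}
\end{table}

\section{Conclusions}\label{s6}

The Langevin forces leave the eigenfrequencies of a quadratic bosonic system unchanged, but they can change its Jordan structure. They do so exactly when the Lyapunov equation has no solution, and then all Jordan chains become infinite. We have counted these chains and found the largest block for every eigenvalue and every order of the moments, for arbitrary drift and diffusion. For two coupled modes with damping and amplification, we have obtained all blocks at all orders.

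For $M$ modes, our list of all blocks at a finite order covers every system with $r\le1$, and every system obeying (P) with $n\le2$ or $m\ge3$. We have not obtained this list for $n\ge3$ with $m\le2$, nor in general when (P) fails and $r\ge2$. Results~1 and~4 hold in these cases as well, and Eq.~(\ref{N}) reduces what remains to the study of one explicit derivation.

\appendix
\section{Correspondence between the master equation and the equation for the generating series}\label{app}

Let $[\hat x_j,\hat x_k]=i\omega_{jk}$ and $\hat H=\frac12\hat{\mathbf x}^TK\hat{\mathbf x}$, with $K$ real and symmetric. For jump operators $\hat J_\beta=l_\beta\cdot\hat{\mathbf x}$, the Liouvillian acts on an observable $\hat O$ as
\begin{equation}
\Ld\hat O=i[\hat H,\hat O]+\frac12\sum_\beta\Big([\hat J_\beta^\dagger,\hat O]\hat J_\beta+\hat J_\beta^\dagger[\hat O,\hat J_\beta]\Big).
\end{equation}
The coefficients of the formal series $\hat W=\exp(\xi\cdot\hat{\mathbf x})$ are proportional to the symmetrically ordered products, which form a basis of $\cP$. The commutation relations give
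\begin{equation}
\hat x_j\hat W=\big[\partial_j+\tfrac i2(\omega\xi)_j\big]\hat W,\qquad \hat W\hat x_j=\big[\partial_j-\tfrac i2(\omega\xi)_j\big]\hat W,
\end{equation}
where $\partial_j=\partial/\partial\xi_j$. With $s_\beta=l_\beta^T\omega\xi$ and $s'_\beta=l_\beta^\dagger\omega\xi$, substitution yields
\begin{equation}
\Ld\hat W=\Big\{\xi^T\omega K\partial+\sum_\beta\Big[\tfrac i2\big(s'_\beta l_\beta-s_\beta l_\beta^*\big)\cdot\partial+\tfrac12s_\beta s'_\beta\Big]\Big\}\hat W .
\end{equation}
This is Eq.~(\ref{T}) with
\begin{equation}
A=\omega(K+\operatorname{Im}\Gamma),\qquad D=\omega^T(\operatorname{Re}\Gamma)\,\omega,\qquad\Gamma=\sum_\beta l_\beta^*l_\beta^T .
\end{equation}
In particular, damping or amplification of a mode at rate $\gamma$ adds $\gamma/2$ to both of its diagonal elements in $D$.

\begin{thebibliography}{99}
\bibitem{Bender} C. M. Bender and S. Boettcher, Phys. Rev. Lett. \textbf{80}, 5243 (1998).
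\bibitem{Miri} M.-A. Miri and A. Al\`u, Science \textbf{363}, eaar7709 (2019).
\bibitem{Minganti} F. Minganti, A. Miranowicz, R. W. Chhajlany, and F. Nori, Phys. Rev. A \textbf{100}, 062131 (2019).
\bibitem{Perina} J. Pe\v{r}ina Jr., A. Miranowicz, G. Chimczak, and A. Kowalewska-Kud\l{}aszyk, Quantum \textbf{6}, 883 (2022), arXiv:2206.14745.
\bibitem{Multi} K. Thapliyal, J. Pe\v{r}ina Jr., G. Chimczak, A. Kowalewska-Kud\l{}aszyk, and A. Miranowicz, arXiv:2405.01666; J. Pe\v{r}ina Jr. et al., arXiv:2405.01667.
\bibitem{Arkhipov21} I. I. Arkhipov, F. Minganti, A. Miranowicz, and F. Nori, Generating high-order quantum exceptional points in synthetic dimensions, arXiv:2102.13646.
\bibitem{Holst} D. Holst, G. Blasi, and S. Khandelwal, Non-Markovian exceptional points and information backflow: a Heisenberg reaction-coordinate approach, arXiv:2610.26620.
\bibitem{Arkhipov20} I. I. Arkhipov, A. Miranowicz, F. Minganti, and F. Nori, arXiv:2006.03557.
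\bibitem{Tay} B. A. Tay, Liouvillian exceptional points in continuous variable system, arXiv:2304.05792.
\bibitem{Prosen} T. Prosen, Spectral theorem for the Lindblad equation for quadratic open fermionic systems, arXiv:1005.0763.
\bibitem{Kitahama} S. Kitahama, H. Yoshida, R. Toyota, and H. Katsura, Jordan decomposition of non-Hermitian fermionic quadratic forms, arXiv:2308.01166.
\bibitem{Chen} Y. Chen and Y. Li, On the Jordan decomposition for a class of non-symmetric Ornstein-Uhlenbeck operators, arXiv:1212.1852.
\bibitem{Seligman} T. Prosen and T. H. Seligman, Quantization over boson operator spaces, arXiv:1007.2921.
\bibitem{Barthel} T. Barthel and Y. Zhang, Solving quasi-free and quadratic Lindblad master equations for open fermionic and bosonic systems, arXiv:2112.08344.
\bibitem{McDonald} A. McDonald and A. A. Clerk, arXiv:2302.14047.
\bibitem{Lotkov} A. I. Lotkov, D. V. Kurlov, A. K. Fedorov, N. A. Nemkov, and V. Gritsev, Conformal symmetry in quasi-free Markovian open quantum systems, arXiv:2305.01629.
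\bibitem{Scheel} S. Scheel and A. Szameit, EPL \textbf{122}, 34001 (2018).
\bibitem{Perina23} J. Pe\v{r}ina Jr., A. Miranowicz, J. K. Kalaga, and W. Leo\'nski, Unavoidability of nonclassicality loss in PT-symmetric systems, arXiv:2302.04235.
\bibitem{Fagnola} F. Fagnola and Z. Li, Trace-class spectra of irreducible Gaussian quantum Markov semigroups, arXiv:2609.06957.
\bibitem{Fulton} W. Fulton and J. Harris, \emph{Representation Theory: A First Course} (Springer, 1991), Lecture 11.
\bibitem{Freudenburg} G. Freudenburg, \emph{Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed. (Springer, 2017).
\bibitem{Kostant} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. \textbf{85}, 327 (1963).
\bibitem{Stanley} R. P. Stanley, Hilbert functions of graded algebras, Adv. Math. \textbf{28}, 57 (1978); W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings} (Cambridge University Press, 1998).
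\end{thebibliography}

\end{document}
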